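\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[margin=2.6cm]{geometry}

\title{Tiling Groupoids And Bratteli Diagrams:\\ A Proof By Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\punc}{punc}

\begin{document}

\maketitle

\begin{abstract}
\noindent Bellissard, Julien and Savinien showed that the translation equivalence relation on the transversal of an aperiodic, repetitive tiling of finite local complexity can be read, with its \'etale topology, on a Bratteli diagram with horizontal edges. We give a short proof which uses the hierarchy of one tiling only.

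\vspace{.1cm}

\noindent The transversal and the path space are two completions of the set of punctures of that tiling. On both sides, translation by a vector $a$ is the closure of the set of pairs of punctures with difference $a$. The theorem follows by comparing these closures.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a short proof of the reconstruction theorem of Bellissard, Julien and Savinien \cite{BJS10}, which recovers the groupoid of a tiling from a collared Bratteli diagram.

\subsection{Results}

Consider a tiling $T$ of $\RM^d$ which is aperiodic, repetitive and of finite local complexity (FLC). Its canonical transversal $\Xi$ carries the relation $R_\Xi$ of equality up to translation. Grouping the tiles into larger and larger supertiles gives a nested sequence of tilings $T=T_1,T_2,\dots$ and a Bratteli diagram $\Bb$. The vertices of $\Bb$ are the collared supertiles up to translation. Its vertical edges record inclusions, and its horizontal edges record pairs of neighbors. Two infinite paths are related by $R_\Bb$ if, from some generation on, they are joined by horizontal edges forming commutative squares.

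The theorem of \cite{BJS10} consists of the following statements.
\begin{enumerate}[(i)]
\item The canonical map $\varphi$ from the path space $\partial\Bb$ to $\Xi$ is a homeomorphism (Theorem~\ref{thm-trans}).
\item $R_\Bb$ is an \'etale equivalence relation, and $\varphi\times\varphi$ is a homeomorphism from $R_\Bb$ onto $R_\Xi$. Hence the two groupoids are isomorphic (Theorem~\ref{thm-main}).
\item Tail equivalence is a proper subrelation of $R_\Bb$ (Corollary~\ref{cor-AF}).
\end{enumerate}

Our proof works with the set $\Ll$ of punctures of $T$. A point $p\in\Ll$ has an \emph{address} $x_p\in\partial\Bb$, which lists the supertiles containing it. It also gives the tiling $T-p\in\Xi$. The correspondence $x_p\leftrightarrow T-p$ is uniformly continuous in both directions, and $\varphi$ is its extension. For a fixed vector $a$, the parts of the two relations with displacement $a$ turn out to be
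\[
R_\Bb^a=\overline{\{(x_p,x_q): p-q=a\}}\,,\qquad
R_\Xi^a=\overline{\{(T-p,T-q): p-q=a\}}\,.
\]
So $\varphi\times\varphi$ maps the first onto the second, and (ii) follows. The statements about $\Bb$ all rest on one observation: a finite path can be followed downwards inside \emph{any} supertile of the right type (Lemma~\ref{lem-descent}).

The supertiles are assumed to be \emph{recognizable}, that is, determined locally by $T$. This is tacit in \cite{BJS10}: the sequences constructed there have this property, and Proposition~2.18 of that paper relies on it. Stating it costs no generality, because (i) is false whenever it fails (Remark~\ref{rem-phi}).

\subsection{Background}

Ordered Bratteli diagrams were shown to model Cantor minimal $\ZM$-systems by Herman, Putnam and Skau \cite{HPS92}. For substitution tilings, the coding of the transversal by paths is due to Kellendonk \cite{Ke95}, under his condition of forcing the border. Anderson and Putnam \cite{AP98} obtained that condition by collaring the tiles. Hierarchies for general repetitive tilings were built by Bellissard, Benedetti and Gambaudo \cite{BBG06}. Frank and Sadun \cite{FS14} treat general hierarchies and their recognizability, which is a case of the local derivability of Baake, Schlottmann and Jarvis \cite{BSJ91}.

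For substitution tilings there are two later descriptions of translations on the path space. Julien and Savinien \cite{JS12} use the substitutions induced on faces of all dimensions. Walton and Whittaker \cite{WW} use a self-similar action of the tiling semigroup. For general tilings, the only earlier proof we know is the original one.

That proof maps the tiling space onto a sequence of Anderson--Putnam complexes, in order to give a hierarchy to each of its tilings. It defines $\varphi$ by intersecting clopen sets, and checks that it is bijective and bicontinuous. The two inclusions between $R_\Bb$ and $R_\Xi$ are then proved inside the limit tilings. Here one must cope with the fact that a horizontal edge only says that two collared supertiles are neighbors \emph{somewhere} in $T_n$. The \'etale axioms are verified separately, on a base of open sets built for the purpose.

These steps are replaced below by Lemma~\ref{lem-descent} and two applications of it, Theorem~\ref{thm-trans} and Proposition~\ref{prop-closure}. No cell complex appears, and no tiling other than $T$ is given a hierarchy. An occurrence somewhere in $T_n$ is exactly what a density argument needs, so both inclusions come from one identity. The \'etale property is inherited from $R_\Xi$.

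The diagram, the relation $R_\Bb$ and its topology are taken from \cite{BJS10}. So are two remarks used in the proof: commutative squares preserve the displacement, and supertiles at bounded distance are eventually neighbors. It is standard to regard a tiling space as the completion of one orbit. Working on a single tiling instead of its hull is also the idea behind Kellendonk's pattern-equivariant functions \cite{Ke03}. What is added here is the description of $R_\Bb$ by closures and the resulting proof.

\vspace{.3cm}

Section~\ref{sect-til} recalls the definitions and treats $R_\Xi$. Section~\ref{sect-brat} defines the diagram and proves the theorem. Section~\ref{sect-ex} contains two one-dimensional examples, which the proof does not use.

\section{Tilings and their groupoids}
\label{sect-til}

This section fixes the notation and collects standard facts. The open ball with center $z$ and radius $\rho$ is written $B(z,\rho)$.

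\subsection{Tilings and transversals}

A \emph{tile} $t$ is a compact subset of $\RM^d$, equal to the closure of its interior, together with a label and an interior point $\punc(t)$, its \emph{puncture}. A translation moves the set and the puncture and keeps the label. A \emph{tiling} is a covering of $\RM^d$ by tiles with disjoint interiors, and its finite subsets are its \emph{patches}. For two tilings, $S=_\rho S'$ means that $S$ and $S'$ have the same tiles meeting $B(0,\rho)$.

\begin{defini}
A tiling has \emph{FLC} if, for each $\rho$, its patches of diameter at most $\rho$ fall into finitely many translation classes. It is \emph{repetitive} if each of its patches has a translated copy in every sufficiently large ball. It is \emph{aperiodic} if no nonzero translation fixes it.
\end{defini}

Throughout, $T$ is a tiling with these three properties and $\Ll$ is its set of punctures. By FLC, bounded subsets of $\Ll-\Ll$ are finite.

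\begin{defini}
The \emph{hull} $\Omega$ is the closure of $T+\RM^d$, two tilings being close when they agree on a large ball about the origin after small translations. The \emph{canonical transversal} $\Xi$ is the closed set of those $S\in\Omega$ which have a puncture at the origin.
\end{defini}

The hull is compact by FLC, and the continuous action of $\RM^d$ on it is minimal by repetitivity \cite{RW92,BBG06}. We only use two familiar consequences.
\begin{enumerate}[(F1)]
\item $\Xi$ is a compact space with metric $\inf\{(1+\rho)^{-1}:\rho\ge0,\ S=_\rho S'\}$, and the tilings $T-p$, $p\in\Ll$, are dense in it.
\item No tiling in $\Xi$ is fixed by a nonzero translation.
\end{enumerate}
For (F1), note that punctures stay a fixed distance apart, so a small translation matching two elements of $\Xi$ near the origin is zero. Also, a translate of $T$ which agrees near the origin with an element of $\Xi$ has the form $T-p$. For (F2), the closed invariant set $\{S\in\Omega:S+a=S\}$ is either empty or contains $T$.

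\subsection{The equivalence relation and its groupoid}

For $a\in\RM^d$ put
\[
\Xi_a=\{S\in\Xi: S+a\in\Xi\}\,,\qquad R_\Xi^a=\{(S,S+a): S\in\Xi_a\}\,.
\]
The sets $R^a_\Xi$ are pairwise disjoint by (F2).

\begin{defini}
The \emph{tiling groupoid} is the subspace $\Gamma_\Xi=\{(S,a):S\in\Xi_a\}$ of $\Xi\times\RM^d$, with product $(S,a)(S+a,b)=(S,a+b)$. The \emph{tiling equivalence relation} is $R_\Xi=\bigcup_aR_\Xi^a$, with the topology carried over from $\Gamma_\Xi$ by the bijection $(S,a)\mapsto(S,S+a)$.
\end{defini}

An equivalence relation with a topology is \emph{\'etale} if the composable pairs form a closed set, product and inverse are continuous, the diagonal is open, and the two coordinate projections are open maps and local homeomorphisms. Part (ii) of the next lemma is due to Kellendonk \cite{Ke95}.

\begin{lemma}
\label{lem-Xi}
\begin{enumerate}[(i)]
\item $R_\Xi^a$ is the closure in $\Xi\times\Xi$ of $\{(T-p,T-q):p,q\in\Ll,\ p-q=a\}$.
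\item Each $R^a_\Xi$ is open in $R_\Xi$, and $R_\Xi$ is \'etale.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A tiling of $\Xi$ lies in $\Xi_a$ exactly when it has a puncture at $-a$, so $\Xi_a$ is clopen. By (F1), the tilings $T-p$ with $p,\,p-a\in\Ll$ are therefore dense in the compact set $\Xi_a$. Now apply the continuous map $S\mapsto(S,S+a)$.

(ii) By (i), $R^a_\Xi$ is empty unless $a$ lies in the discrete set $\Ll-\Ll$. So each $R_\Xi^a$ is open, and in particular the diagonal $R^0_\Xi$ is open. The two projections map $R_\Xi^a$ homeomorphically onto the open sets $\Xi_a$ and $\Xi_{-a}$. As they are continuous, the composable pairs form a closed set. The product and the inverse $(S,a)\mapsto(S+a,-a)$ are continuous by their formulas.
\end{proof}

\subsection{Nested sequences of tilings}

\begin{defini}
\label{def-nested}
A \emph{nested sequence} is a sequence of FLC tilings $T=T_1,T_2,\dots$ with the following properties.
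\begin{enumerate}[(i)]
\item For $n\ge2$, each $t\in T_n$ is the union of a patch $\sigma_n(t)\subset T_{n-1}$, and $\sigma_n(t+b)=\sigma_n(t)+b$ whenever $t$ and $t+b$ belong to $T_n$.
\item The smallest inner radii $r_n=\min_{t\in T_n}\dist(\punc(t),\partial t)$ are nondecreasing and tend to infinity.
\end{enumerate}
It is \emph{recognizable} if for all $n$ and $\rho$ there is a $\rho'$ such that, for $p,q\in\Ll$,
\[
T-p=_{\rho'}T-q\quad\Longrightarrow\quad T_n-p=_\rho T_n-q\,.
\]
\end{defini}

The tiles of $\sigma_n(t)$ are the \emph{children} of $t$, and $t$ is their \emph{parent}. Every tile has exactly one parent. The identity in (i) is the convention of \cite{BJS10} that supertiles which are subdivided differently carry different labels. The \emph{proper} nested sequences of \cite[Definition~2.16]{BJS10} satisfy (i), (ii) and further conditions that we do not need.

In \cite[Section~2.3]{BJS10}, following \cite{BBG06}, $T_n$ is obtained by marking the occurrences of a large patch in $T_{n-1}$ and assigning each tile to the nearest mark, ties being broken by a translation-invariant rule. The marks are relatively dense by repetitivity. So this procedure is local, and the resulting sequence is recognizable.

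\section{Bratteli diagrams and the tiling groupoid}
\label{sect-brat}

Fix a recognizable nested sequence $(T_n)_{n\ge1}$.

\subsection{The diagram of a nested sequence}

The \emph{collar} of $t\in T_n$ is the patch $\col(t)=\{t'\in T_n:\dist(t,t')\le r_n\}$. The \emph{type} $\tau(t)$, or collared prototile, is the translation class of the pair $(t,\col(t))$. For tiles $t,t'$ of any generations put
\[
\langle t,t'\rangle=\bigl(\tau(t),\ \tau(t'),\ \punc(t')-\punc(t)\bigr)\,.
\]
A triple $e$ of this form is regarded as an edge. Its entries are its \emph{source} $s(e)$, its \emph{range} $r(e)$ and its \emph{label} $u(e)$. In this notation, Definitions~3.5 and~3.7 of \cite{BJS10} read as follows.

\begin{defini}
The \emph{collared Bratteli diagram} $\Bb$ has a root $\circ$ and vertex sets $\Vv_n=\{\tau(t):t\in T_n\}$, $n\ge1$. Its \emph{vertical edges} are
\[
\Ee_1=\{(\circ,v,0):v\in\Vv_1\}\,,\qquad
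\Ee_n=\{\langle c,t\rangle: t\in T_n,\ c\in\sigma_n(t)\}\quad(n\ge2)\,,
\]
and its \emph{horizontal edges} are
\[
\Hh_n=\{\langle t,t'\rangle: t,t'\in T_n,\ \dist(t,t')\le r_n\}\quad(n\ge1)\,.
\]
\end{defini}

These sets are finite by FLC. A \emph{path} is a sequence $(e_1,e_2,\dots)$ with $e_n\in\Ee_n$ and $r(e_n)=s(e_{n+1})$. Let $\Pi_n$ be the set of paths of length $n$ and $\partial\Bb$ the set of infinite paths. Write $x|_n$ for the first $n$ edges of $x$. For $\gamma=(e_1,\dots,e_n)$ put
\[
r(\gamma)=r(e_n)\,,\qquad u(\gamma)=u(e_1)+\dots+u(e_n)\,,\qquad
[\gamma]=\{x\in\partial\Bb:x|_n=\gamma\}\,.
\]
The space $\partial\Bb$ is compact for the metric $\inf\{2^{-n}:n\ge0,\ x|_n=y|_n\}$.

\begin{defini}
For $p\in\Ll$, let $t_1(p)$ be the tile of $T$ with puncture $p$, and let $t_n(p)$ be the parent of $t_{n-1}(p)$. The \emph{address} of $p$ is the path $x_p\in\partial\Bb$ whose $n$-th edge is $\langle t_{n-1}(p),t_n(p)\rangle$ for all $n\ge2$.
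\end{defini}

By construction,
\begin{equation}
\label{eq-address}
p\in t_n(p)\,,\qquad r(x_p|_n)=\tau(t_n(p))\,,\qquad u(x_p|_n)=\punc(t_n(p))-p\,.
\end{equation}

\begin{lemma}
\label{lem-descent}
Let $\gamma\in\Pi_n$, and let $t\in T_n$ be any tile of type $r(\gamma)$. Then $p=\punc(t)-u(\gamma)$ belongs to $\Ll$, and $x_p|_n=\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq-address}, it suffices to find $p\in\Ll$ with $t_n(p)=t$ and $x_p|_n=\gamma$. We use induction on $n$. For $n=1$ take $p=\punc(t)$.

For $n\ge2$, the last edge of $\gamma$ is $\langle c,t'\rangle$, where $c$ is a child of a tile $t'$ of the same type as $t$. Let $b$ be the vector with $t=t'+b$ and $\col(t)=\col(t')+b$. Then $c+b$ is a child of $t$. Since $r_{n-1}\le r_n$, the collar of a child is obtained by subdividing the collar of its parent and keeping the tiles within distance $r_{n-1}$ of the child. Hence $\col(c+b)=\col(c)+b$, and so $\langle c+b,t\rangle=\langle c,t'\rangle$. The induction hypothesis, applied to $\gamma|_{n-1}$ and $c+b$, gives the required $p$.
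\end{proof}

\begin{theo}
\label{thm-trans}
There is a unique homeomorphism $\varphi:\partial\Bb\to\Xi$ such that $\varphi(x_p)=T-p$ for all $p\in\Ll$.
\end{theo}

\begin{proof}
Suppose that $x_p|_n=x_q|_n$. By \eqref{eq-address}, $\col(t_n(p))-p=\col(t_n(q))-q$. This patch contains every tile of $T_n-p$ or of $T_n-q$ that meets $B(0,r_n)$. Subdividing it, we get
\begin{equation}
\label{eq-forward}
x_p|_n=x_q|_n\quad\Longrightarrow\quad T_k-p=_{r_n}T_k-q\quad\text{for }1\le k\le n\,.
\end{equation}

Conversely, fix $n$. Let $\rho$ exceed $r_n$ plus the largest diameter of a tile of $T_n$, and let $\rho'$ be given by recognizability. If $T-p=_{\rho'}T-q$, then $t=t_n(p)+q-p$ is a tile of $T_n$ of the same type as $t_n(p)$. Since $\punc(t)-u(x_p|_n)=q$, Lemma~\ref{lem-descent} gives $x_q|_n=x_p|_n$.

Thus $x_p\mapsto T-p$ is a well-defined bijection from $\{x_p:p\in\Ll\}$ to $\{T-p:p\in\Ll\}$, uniformly continuous in both directions. The first set is dense in $\partial\Bb$ by Lemma~\ref{lem-descent}, and the second is dense in $\Xi$ by (F1). Both spaces are complete, so the bijection extends uniquely to a homeomorphism.
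\end{proof}

\begin{rem}
\label{rem-phi}
The map $\varphi$ is the canonical map of \cite[Theorem~3.6]{BJS10}. Indeed, place a tile of type $r(x|_n)$ with its puncture at $u(x|_n)$, and subdivide its collar down to generation~$1$. This patch lies in $T-p$ whenever $x_p|_n=x|_n$, hence it lies in $\varphi(x)$. This property, for all $n$, is the definition used there.

Without recognizability, \eqref{eq-forward} still defines $\varphi$ as a continuous surjection. If it is injective, then $\varphi^{-1}$ is uniformly continuous by compactness, and \eqref{eq-forward} shows that the sequence is recognizable. So the hypothesis is necessary.
\end{rem}

\subsection{Equivalence relations on paths}

\begin{defini}
\emph{Tail equivalence} $R_{AF}$ is the union of the sets
\[
O(\gamma,\gamma')=\{(\gamma z,\gamma'z):\gamma z\in[\gamma]\}\,,\qquad
\gamma,\gamma'\in\Pi_n,\quad r(\gamma)=r(\gamma'),\quad n\ge1\,.
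\]
These sets form a base of its usual inductive limit topology.
\end{defini}

\begin{defini}
Let $x=(e_n)$ and $y=(e'_n)$ be infinite paths. A \emph{ladder} from $x$ to $y$ is a sequence of \emph{rungs} $h_n\in\Hh_n$, defined for all $n$ from some $m$ on, such that $h_n$ goes from $r(e_n)$ to $r(e'_n)$ and
\begin{equation}
\label{eq-square}
u(e_n)+u(h_n)=u(h_{n-1})+u(e'_n)\qquad(n>m)\,.
\end{equation}
The set of pairs $(x,y)$ joined by a ladder is denoted by $R_\Bb$.
\end{defini}

This is the relation of \cite[Definition~3.16]{BJS10}, where \eqref{eq-square} is called commutativity of the square
\[
\begin{CD}
\bullet @>{h_{n-1}}>> \bullet\\
@V{e_n}VV @VV{e'_n}V\\
\bullet @>{h_n}>> \bullet
\end{CD}
\]
Condition \eqref{eq-square} says precisely that the vector
\begin{equation}
\label{eq-disp}
a=u(y|_n)-u(x|_n)-u(h_n)
\end{equation}
is the same for all $n\ge m$. We call it the \emph{displacement} of the ladder. Let $R_\Bb^a$ be the set of pairs joined by a ladder of displacement $a$, so that $R_\Bb=\bigcup_aR^a_\Bb$.

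\subsection{Reconstruction of the groupoid}

\begin{proposi}
\label{prop-closure}
$R_\Bb^a$ is the closure in $\partial\Bb\times\partial\Bb$ of
\[
D^a=\{(x_p,x_q):p,q\in\Ll,\ p-q=a\}\,.
\]
\end{proposi}

\begin{proof}
Fix $x,y\in\partial\Bb$. By \eqref{eq-disp}, the only candidate for the $n$-th rung of a ladder from $x$ to $y$ with displacement $a$ is the triple
\[
h_n=\bigl(r(x|_n),\ r(y|_n),\ u(y|_n)-u(x|_n)-a\bigr)\,,
\]
and these triples satisfy \eqref{eq-square}. So $(x,y)\in R^a_\Bb$ if and only if $h_n\in\Hh_n$ for all large $n$. The sets $[x|_n]\times[y|_n]$ form a decreasing base of neighborhoods of $(x,y)$. It is therefore enough to show that, as soon as $r_n\ge|a|$,
\[
h_n\in\Hh_n\quad\Longleftrightarrow\quad [x|_n]\times[y|_n]\ \text{ meets }\ D^a\,.
\]

Suppose $h_n=\langle t,t'\rangle$ with $t,t'\in T_n$. By Lemma~\ref{lem-descent}, the points $p=\punc(t)-u(x|_n)$ and $q=\punc(t')-u(y|_n)$ lie in $\Ll$, and $(x_p,x_q)\in[x|_n]\times[y|_n]$. Moreover $p-q=u(y|_n)-u(x|_n)-u(h_n)=a$.

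Conversely, suppose $(x_p,x_q)\in[x|_n]\times[y|_n]$ with $p-q=a$. By \eqref{eq-address}, $h_n=\langle t_n(p),t_n(q)\rangle$ and $\dist(t_n(p),t_n(q))\le|a|\le r_n$. So $h_n\in\Hh_n$.
\end{proof}

The next statement contains Theorems~3.21 and~3.22 and Corollary~3.23 of \cite{BJS10}. The topology on $R_\Bb$ is the one defined in that paper.

\begin{theo}
\label{thm-main}
For $(x,y)\in R_\Bb$, all ladders from $x$ to $y$ have the same displacement $a(x,y)$, and $\varphi(y)=\varphi(x)+a(x,y)$. Give $R_\Bb$ the topology induced by the map $(x,y)\mapsto(x,a(x,y))\in\partial\Bb\times\RM^d$. Then $R_\Bb$ is an \'etale equivalence relation, and
\[
\varphi\times\varphi:R_\Bb\longrightarrow R_\Xi
\]
is a homeomorphism. In particular, $R_\Bb$ and $\Gamma_\Xi$ are isomorphic topological groupoids.
\end{theo}

\begin{proof}
The homeomorphism $\varphi\times\varphi:\partial\Bb\times\partial\Bb\to\Xi\times\Xi$ sends $D^a$ onto $\{(T-p,T-q):p,q\in\Ll,\ p-q=a\}$. Taking closures, Proposition~\ref{prop-closure} and Lemma~\ref{lem-Xi}(i) give
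\begin{equation}
\label{eq-main}
(\varphi\times\varphi)(R_\Bb^a)=R_\Xi^a\qquad\text{for every }a\in\RM^d\,.
\end{equation}
The sets $R^a_\Xi$ are disjoint, so this proves the first assertion. It also shows that $\varphi\times\varphi$ is a bijection from $R_\Bb$ onto $R_\Xi$. In the coordinates defining the two topologies this bijection is $(x,a)\mapsto(\varphi(x),a)$, so it is a homeomorphism. By Lemma~\ref{lem-Xi}(ii), $R_\Xi$ is an \'etale equivalence relation, hence so is $R_\Bb$.
\end{proof}

\begin{coro}
\label{cor-AF}
$R_{AF}$ is a proper open subrelation of $R_\Bb$, and its topology is the induced one.
\end{coro}

\begin{proof}
The trivial edges $\langle t,t\rangle$ provide a ladder from $\gamma z$ to $\gamma'z$, with displacement $a=u(\gamma')-u(\gamma)$. Since $x$ and $a(x,y)$ determine $y$, it follows that
\[
O(\gamma,\gamma')=\{(x,y)\in R^a_\Bb:x\in[\gamma]\}\,.
\]
The set $R^a_\Bb$ is open in $R_\Bb$, by \eqref{eq-main} and Lemma~\ref{lem-Xi}(ii). So for $(x,y)\in R_{AF}$ the sets $O(x|_n,y|_n)$, $n$ large, form a base of open neighborhoods of $(x,y)$ in $R_\Bb$, as they do in $R_{AF}$.

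It remains to see that $R_{AF}\ne R_\Bb$. As $\RM^d$ is connected, for each $n$ there are two intersecting tiles of $T$ whose punctures $p_n,q_n$ satisfy $t_n(p_n)\ne t_n(q_n)$. Along a subsequence, $p_n-q_n$ is a constant $a$ and $(x_{p_n},x_{q_n})$ converges. The limit $(x,y)$ lies in $R^a_\Bb$ by Proposition~\ref{prop-closure}. For any $m$, and for $n\ge m$ far enough in the subsequence, \eqref{eq-address} gives
\[
u(y|_m)-u(x|_m)-a=\punc(t_m(q_n))-\punc(t_m(p_n))\ne0\,.
\]
For a tail equivalent pair the left side vanishes when $m$ is large. So $(x,y)\notin R_{AF}$.
\end{proof}

\begin{rem}
Repetitivity and aperiodicity were used only through (F2). Without them \eqref{eq-main} still holds, and it identifies $\Gamma_\Xi$ with the set of triples $(x,a,y)$ such that $(x,y)\in R^a_\Bb$. Also, the widths $r_n$ of the collars may be any nondecreasing unbounded sequence of positive numbers, since it was never used that they are inner radii.
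\end{rem}

\section{Examples in dimension one}
\label{sect-ex}

The first example shows what the rungs of a ladder compute. The second shows that recognizability does not follow from the other hypotheses.

\subsection{The Thue--Morse tiling}

Label the intervals $[j,j+1]$, $j\in\ZM$, by a two-sided Thue--Morse sequence fixed by the square of the substitution $0\mapsto01$, $1\mapsto10$. Put $N=2^{n-1}$. Let $T_n$ consist of the intervals $[kN,(k+1)N]$, labeled by the words they carry and punctured at their midpoints. This sequence is recognizable \cite{Mo92}. A collar consists of a tile and its two neighbors, so the edges of $\Hh_n$ have labels $0$ and $\pm N$.

A path $x$ places a unit interval at some position $k_n(x)\in\{0,\dots,N-1\}$ in a tile of generation $n$. The binary digits of $k_n(x)$ tell whether the successive edges of $x$ describe left or right children, and $u(x|_n)=(N-1)/2-k_n(x)$. Moving the origin one tile to the right corresponds to $a=-1$, and \eqref{eq-disp} becomes
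\[
k_n(x)+1=k_n(y)+u(h_n)\,.
\]
Thus the label of the rung is the carry in a binary addition. It vanishes for large $n$ unless $x$ uses only right children, in which case $y$ uses only left children. These are the pairs of maximal and minimal paths of \cite[Section~4.2]{BJS10}.

\subsection{A Sturmian tiling with a non-recognizable hierarchy}

Let $\alpha=\sqrt2$. Let $T$ consist of the intervals $I_j=[\lfloor j\alpha\rfloor,\lfloor(j+1)\alpha\rfloor]$, $j\in\ZM$, punctured at their midpoints. Put $N=3^{n-1}$. Let $T_n$ consist of the blocks $I_{iN}\cup\dots\cup I_{iN+N-1}$, $i\in\ZM$, each labeled by its sequence of lengths and punctured like its middle interval. These tilings have FLC, and they are aperiodic because $\alpha$ is irrational. The inner and outer radii of the tiles of $T_n$ are within $1$ of $N\alpha/2$, and a middle child lies in the interior of its parent.

Fix $K$. If the fractional part of $k\alpha$ is small enough, then $I_{j+k}=I_j+\lfloor k\alpha\rfloor$ for all $|j|\le K$. By minimality of irrational rotations, such integers $k$ occur with bounded gaps in every arithmetic progression. Taking $k\in N\ZM$ shows that $T_n$ is repetitive. So all the conditions listed in \cite[Definition~2.16]{BJS10} hold.

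Now take $k\in1+3\ZM$. The tiling $T$ looks the same for $K$ tiles on either side of $I_0$ and of $I_k$. Yet $I_0$ is a left child and $I_k$ is a middle child. As $K$ is arbitrary, the sequence is not recognizable, and by Remark~\ref{rem-phi} the map $\varphi$ is not injective.

\end{document}
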